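\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\bmult}{\partial-mult}
\DeclareMathOperator{\pmult}{\epsilon-mult}
\DeclareMathOperator{\emult}{emult}
\DeclareMathOperator{\tdeg}{tdeg}
\DeclareMathOperator{\cl}{cl}

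\title[The sharp Descartes bound for linear factors]{The sharp Descartes bound for linear factors of almost every multivariate sign pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gross and Gunn asked how many linear factors with prescribed signs a real polynomial in $n$ variables can have, given the signs of its coefficients. They bounded this number by multiplicities over the hyperfield of signs. We answer their question asymptotically for almost all sign patterns of large degree $d$. For dense patterns the sharp bound is $(1-2^{-1/n}+o(1))d$. If $n\ge4$, it is exactly $\lfloor(1-2^{-1/n})(d+\frac{n+1}2)\rfloor$ for a set of degrees of density one, and within $1$ of this number for the other degrees. We also show that the hyperfield multiplicity of almost every dense pattern is given by the univariate rule on the edges of the Newton simplex, and so is about $d/2$. In two or more variables the hyperfield bound is therefore almost never sharp. The main tool is a sharp threshold for interpolation at a random set of lattice points of a simplex.
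\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Background}

Descartes' rule bounds the number of positive roots of a real polynomial by the number of sign changes among its coefficients, and the bound is attained for every sign pattern \cite{Gra}. Much of the work in several variables concerns positive solutions of systems. Itenberg and Roy conjectured a rule for these \cite{IR}, and Li and Wang refuted it \cite{LW}. Bihan and Dickenstein found a rule for circuits \cite{BD}, which Bihan has recently extended to any number of monomials \cite{Bih}.

A root is also a linear factor. Baker and Lorscheid showed that the number of sign changes is the multiplicity of the factor $x-1$ over the hyperfield of signs $\S=\{0,1,-1\}$ \cite{BL}. Gross and Gunn carried this point of view to several variables \cite{GG}, and their problem is the subject of this paper.

\subsection*{Linear factors and their multiplicities}

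Let $f\in\S[x_1,\dots,x_n]$ be a sign pattern of degree $d$, and let $l$ be a pattern of degree $1$ with $n+1$ non-zero coefficients. The \emph{relative multiplicity} $\mult^\sgn_l(f)$ is the largest number of linear factors with sign pattern $l$, counted with multiplicity, of a real polynomial with sign pattern $f$. It is the sharp Descartes bound for linear factors. Call $f$ \emph{dense} if all its coefficients of degree at most $d$ are non-zero. For dense $f$, Gross and Gunn proved
\begin{equation}\label{eq:chain}
\pmult^\S_l(f)\le\mult^\sgn_l(f)\le\mult^\S_l(f)\le\bmult^\S_l(f).
\end{equation}
The other three terms are the perturbation, hyperfield and boundary multiplicities, recalled in Section~\ref{sec:patterns}. They showed that equality holds throughout if $n=d=2$, and that each inequality can be strict if $n=2$ and $d=3$. They left open the determination of $\mult^\sgn_l(f)$, and noted that a combinatorial description of $\mult^\S_l(f)$ is lacking. We know of no later progress on either question.

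\subsection*{The sharp bound}

Fix $n\ge2$ and $0<q\le\frac12$. A pattern of degree $d$ is \emph{$q$-random} if its $\binom{d+n}n$ coefficients are independent and equal $1,-1,0$ with probabilities $q,q,1-2q$. The value $q=\frac12$ gives the uniform distribution on dense patterns, and $q=\frac13$ the uniform distribution on all patterns. An event holds \emph{with high probability} if its probability tends to $1$ as $d\to\infty$. Put
\[
\theta=\bigl(1-(1-q)^{1/n}\bigr)\Bigl(d+\frac{n+1}2\Bigr).
\]

\begin{maintheorem}[= Theorems~\ref{thm:lower} and~\ref{thm:upper}]\label{A}
Let $f$ be $q$-random, let $\eps>0$, and let $\xi(d)\to\infty$ arbitrarily slowly. With high probability,
\begin{align*}
\lfloor\theta-\eps\rfloor&\le\mult^\sgn_l(f)\le\lfloor\theta+\eps\rfloor&&\text{if }n\ge4,\\
\lfloor\theta-\eps\rfloor&\le\mult^\sgn_l(f)\le\theta+O(\sqrt{\log d})&&\text{if }n=3,\\
\theta-\xi(d)&\le\mult^\sgn_l(f)\le\theta+O(\sqrt{d\log d})&&\text{if }n=2.
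\end{align*}
The lower bounds are realized by powers of a single linear factor. The upper bounds hold for the total number of real linear factors, whatever their signs.
\end{maintheorem}

For $q=\frac12$ the numbers $\theta$ are equidistributed modulo $1$, because $2^{-1/n}$ is irrational. Let $n\ge4$ and let $\eps$ tend to $0$ slowly. We find that, along a set of degrees of density one, almost every dense pattern satisfies
\[
\mult^\sgn_l(f)=\Bigl\lfloor\bigl(1-2^{-1/n}\bigr)\Bigl(d+\frac{n+1}2\Bigr)\Bigr\rfloor .
\]

\subsection*{Comparing the four multiplicities}

Each of the $\binom{n+1}2$ edges of the Newton simplex of a dense pattern carries a univariate pattern. Descartes' rule applied to this edge bounds the number of factors with signs $l$. Let $\emult_l(f)$ be the least of these bounds. If $l=1+\sum x_i$, it is the least number of pairs of equal consecutive signs along an edge.

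\begin{maintheorem}[= Theorem~\ref{thm:edge}]\label{B}
If $n\ge2$ and $f$ is a uniformly random dense pattern, then with high probability
\[
\mult^\S_l(f)=\bmult^\S_l(f)=\emult_l(f)=\tfrac d2+O(\sqrt{d\log d}).
\]
\end{maintheorem}

Thus the hyperfield multiplicity typically extracts nothing from the coefficients off the edges, while these coefficients do constrain real factorizations.

\begin{maincorollary}[= Theorems~\ref{A} and~\ref{B}, Proposition~\ref{prop:pert}]
Let $n\ge2$. For almost every dense pattern the last inequality of \eqref{eq:chain} is an equality, and the two sides of the middle one differ by $(2^{-1/n}-\frac12+o(1))d$. If $n\ge5$, the two sides of the first one also differ by at least a positive constant times $d$.
\end{maincorollary}

\begin{example*}
For a typical dense pattern, \eqref{eq:chain} allows about $0.5\,d$ factors. The true maximum is about $0.293\,d$ in two variables, $0.206\,d$ in three, and $0.159\,d$ in four.
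\end{example*}

We do not obtain a formula valid for every individual pattern. We also do not know whether the error terms in Theorem~\ref{A} for $n=2,3$ are necessary.

\subsection*{Interpolation at random lattice points}

The multiples of a fixed product of $k$ linear forms make up a vector space of dimension $\binom{d-k+n}n$. By Cover's theorem \cite{Cov}, a subspace of $\R^N$ in general position meets most orthants once its dimension is somewhat larger than $N/2$. This predicts the value of $\theta$. However, our subspaces are far from general position, and they move with the linear forms. The second difficulty is met by a counting argument, and the first by the following result.

\begin{maintheorem}[= Theorem~\ref{thm:interp}]\label{D}
Fix $n\ge2$, $0<p<1$ and $\eps>0$. Let $E$ contain each point $a\in\Z^n_{\ge0}$ with $\sum a_i\le d$ independently with probability $p$. Suppose that $\omega=\binom{r+n}n-p\binom{d+n}n$ satisfies $\omega\ge\eps d^{n-1}$ and $\omega/d^{n/2}\to\infty$. Then with high probability $E$ imposes independent conditions on polynomials of degree at most $r$, and it still does so after adding any one further lattice point of the simplex.
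\end{maintheorem}

Several ingredients come from elsewhere. We use the finite degree closure of Nie and Wang \cite{NW}, and Lemma~\ref{lem:hilbert}(a) is their inequality for the simplex. Theorem~\ref{D} can be read as erasure decoding for a real version of the codes on a simplex of Kopparty, Kumar and Sha \cite{KKS}. Kudekar et al.\ applied the Margulis--Russo formula to erasure decoding \cite{KKM}, although the transitive symmetry they use is absent here. Excluding small circuits and then sprinkling is also familiar from rigidity theory, see for example \cite{Pel}. We pass from independent sets to sign patterns in the way that Kozma and Moran pass from subgraphs to orientations \cite{KM}. For a single repeated factor, the analogous question on the Boolean cube is the Wang--Williams problem, on which see Anthony's recent paper \cite{Ant}.

\subsection*{Notation}

The numbers $n\ge2$, $p$, $q$ and $\eps$ are fixed, implied constants may depend on them, and $d$ is large.

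\medskip\noindent
\begin{tabular}{ll}
$\Delta_m$ & $\{a\in\Z_{\ge0}^{n+1}:a_0+\dots+a_n=m\}$, with $\Delta=\Delta_d$\\
$N_m$ & $|\Delta_m|=\binom{m+n}n$, with $N=N_d$\\
$e_0,\dots,e_n$ & standard basis of $\Z^{n+1}$\\
$\cP_r$ & real polynomials of degree at most $r$ in $a_1,\dots,a_n$\\
$\tdeg$ & threshold degree, Definition~\ref{def:tdeg}\\
$H_X$, $\cl_r$, $C_r$ & Hilbert function and closures, Definition~\ref{def:hilbert}
\end{tabular}

\section{Sign patterns}\label{sec:patterns}

\subsection{Multiplicities}

We homogenize, so that a pattern of degree $d$ is a map $f\colon\Delta\to\S$. The substitutions $x_i\mapsto\pm x_i$, applied to both $f$ and $l$, preserve all multiplicities and the distribution of a $q$-random pattern. We therefore assume from now on that
\[
l=x_0+\dots+x_n .
\]
The \emph{lower neighbors} of $a\in\Delta_m$ are the points $a-e_i$ with $a_i>0$.

The following notions are from \cite[Section~3]{GG}. The \emph{hyperfield multiplicity} $\mult^\S_l(f)$ is the largest $k$ for which there are patterns $f=g_0,g_1,\dots,g_k$ with $g_{i-1}\in l\cdot g_i$ over $\S$. If $g$ is dense, then $g\in l\cdot g'$ means that every $a$ has a lower neighbor $b$ with $g'_b=g_a$. The \emph{boundary multiplicity} $\bmult^\S_l(f)$ is the least of the $n+1$ hyperfield multiplicities obtained by setting one variable to zero. The \emph{perturbation multiplicity} $\pmult^\S_l(f)$ is the largest number of factors with signs $l$ of a lift of $f$ to the tropical real hyperfield in which every monomial is a vertex of the Newton subdivision.

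\subsection{Threshold degree}

We identify $\Delta$ with a subset of $\R^n$ by dropping $a_0$.

\begin{definition}\label{def:tdeg}
The \emph{threshold degree} $\tdeg(f)$ is the least $r$ for which some $\varphi\in\cP_r$ satisfies $\sgn\,\varphi(a)=f_a$ for all $a\in\Delta$.
\end{definition}

The next lemma rests on the classical degree elevation formula for Bernstein polynomials.

\begin{lemma}\label{lem:tdeg}
Let $0\le k\le d$. A real form $\sum_{a\in\Delta}F_ax^a$ is divisible by $(x_0+\dots+x_n)^k$ if and only if the function $a\mapsto a_0!\cdots a_n!\,F_a$ is the restriction of an element of $\cP_{d-k}$. In particular, every pattern satisfies
\[
\mult^\sgn_l(f)\ge d-\tdeg(f).
\]
\end{lemma}

\begin{proof}
For $b\in\Delta_{d-k}$, the function attached to $x^b(x_0+\dots+x_n)^k$ is
\[
a\mapsto k!\prod_{i=0}^n a_i(a_i-1)\cdots(a_i-b_i+1),
\]
which has degree $d-k$. So the multiples of $(x_0+\dots+x_n)^k$ map injectively into the restriction of $\cP_{d-k}$ to $\Delta$. They form a space of dimension $N_{d-k}=\dim\cP_{d-k}$, so the map is onto.
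\end{proof}

The case $k=0$ shows that every function on $\Delta$ comes from $\cP_d$.

\section{Hilbert functions of lattice points}

\begin{definition}\label{def:hilbert}
For $X\subseteq\Delta$, let $H_X(r)$ be the dimension of the restriction of $\cP_r$ to $X$. Let $\cl_r(X)$ be the set of points of $\Delta$ at which every element of $\cP_r$ that is zero on $X$ vanishes. Put
\[
C_r(X)=\{a\in\Delta: a\in\cl_r(X\setminus\{a\})\}.
\]
\end{definition}

For fixed $r$, the maps $X\mapsto H_X(r)$ and $\cl_r$ are the rank function and closure of a matroid on $\Delta$. We speak accordingly of $r$-independent sets, $r$-closed sets and $r$-circuits. An $r$-circuit $X$ carries a \emph{relation}, that is, a nowhere vanishing function $u\colon X\to\R$ with $\sum_{a\in X}u(a)\varphi(a)=0$ for all $\varphi\in\cP_r$. Products of affine functions show that an $r$-circuit has at least $r+2$ points.

The set $C_r(X)$ shrinks as $r$ grows. It is empty if and only if $X$ is $r$-independent and $r$-closed.

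\subsection{Growth}

\begin{lemma}\label{lem:hilbert}
Let $X\subseteq\Delta$.
\begin{enumerate}
\item[(a)] The ratio $H_X(i)/N_i$ is non-increasing in $i$, and $H_X(i)-H_X(i-1)\le\frac n{i+n}H_X(i)$.
\item[(b)] Let $i=xd$, where $x\le1$ is bounded away from $0$. If $H_X(i)<N_i$, then
\[
|X|\le\Bigl(\frac{1-(1-x)^n}{x^n}+O(1/d)\Bigr)H_X(i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The difference $h(i)=H_X(i)-H_X(i-1)$ counts the standard monomials of degree $i$ of the ideal of $X\subseteq\R^n$, for a graded monomial order. Divisors of standard monomials are standard. Counting the pairs of standard exponents $(b,b-e_j)$ with weight $b_j$ gives $i\,h(i)\le(i+n-1)h(i-1)$. Hence $h(i)/\binom{i+n-1}{n-1}$ is non-increasing. Both claims follow, since $N_i=\sum_{j\le i}\binom{j+n-1}{n-1}=\frac{i+n}n\binom{i+n-1}{n-1}$.

(b) We may assume $X\ne\emptyset$. The Macaulay representation of $H_X(i)$ has the form $\sum_{s=s_0}^i\binom{s+m_s}{m_s}$ with $s_0\ge1$ and $0\le m_{s_0}\le\dots\le m_i$. We have $m_i<n$ because $H_X(i)<N_i$. Put $k=d-i$. Macaulay's growth theorem \cite[Theorem~4.2.10]{BH}, applied $k$ times to the homogeneous coordinate ring of $X$, gives
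\[
|X|=H_X(d)\le\sum_{s=s_0}^i\binom{s+k+m_s}{m_s}.
\]
Let $w_j(s)=\binom{s+j-1}j$, and expand both sums using $\binom{s+m}m=\sum_{j=0}^mw_j(s)$. Only indices $j<n$ occur, and for each $j$ the values of $s$ that occur form a final segment $I$ of $\{1,\dots,i\}$. As $w_j(s+k)/w_j(s)$ is non-increasing in $s$,
\[
\frac{\sum_{s\in I}w_j(s+k)}{\sum_{s\in I}w_j(s)}
\le\frac{\sum_{s=1}^iw_j(s+k)}{\sum_{s=1}^iw_j(s)}
=\frac{w_{j+1}(d)-w_{j+1}(k)}{w_{j+1}(i)} .
\]
The right side is $(1-(1-x)^{j+1})/x^{j+1}+O(1/d)$, and this main term is largest for $j=n-1$.
\end{proof}

\subsection{Circuits}

\begin{lemma}\label{lem:circuit}
Let $X$ be an $r$-circuit with $r\ge1$, and let $0\le i\le r/2$. Then
\[
|X|-H_X(r-i)\ge H_X(i)\ge(|X|-1)\frac{N_i}{N_r}
\quad\text{and}\quad
H_X(i)\le1+\frac{2ni|X|}r .
\]
\end{lemma}

\begin{proof}
If $u$ is the relation on $X$, then $u\cP_i$ and $\cP_{r-i}$ restrict to orthogonal subspaces of $\R^X$. This gives the first inequality, which is familiar from the Cayley--Bacharach theorem. The second follows from $H_X(r)=|X|-1$ and Lemma~\ref{lem:hilbert}(a). The first can be written as $H_X(i)\le1+H_X(r)-H_X(r-i)$. By Lemma~\ref{lem:hilbert}(a), each of the $i$ increments of $H_X$ between $r-i$ and $r$ is at most $2n|X|/r$. This gives the third.
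\end{proof}

We need the theorem of Bombieri and Pila \cite{BP}: an absolutely irreducible real plane curve of degree $D\ge2$ contains $O_{D,\delta}(d^{1/D+\delta})$ integer points of $[0,d]^2$, for every $\delta>0$.

\begin{lemma}\label{lem:line}
For all $M,\delta>0$ there is $\delta'>0$ such that the following holds for large $d$. Let $\Gamma\subseteq\Delta$ have at most $Md$ points, and let $b\in\cl_j(\Gamma)\setminus\Gamma$, where $j=\lfloor\delta d\rfloor$. Then some line through $b$ contains at least $\delta'd$ points of $\Gamma$.
\end{lemma}

\begin{proof}
Take a $j$-circuit $X$ with $b\in X\subseteq\Gamma\cup\{b\}$. Lemma~\ref{lem:circuit} gives $H_X(i)=O_{M,\delta}(i+1)$ for $i\le j/2$, so $H_X(D)<\binom{D+2}2$ for some constant $D=D(M,\delta)$. For each pair of coordinates, a non-zero polynomial of degree at most $D$ in these two coordinates therefore vanishes on $X$. The common zero set $V\subseteq\mathbf C^n$ of these polynomials has dimension at most $1$. By B\'ezout's inequality, the degrees of its irreducible components add up to at most $D'=D^{\binom n2}$.

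A one-dimensional component that is not a line projects, with fibers of bounded size, to an irreducible curve of degree between $2$ and $D$ in some coordinate plane. Such a component contains $O_D(d^{2/3})$ points of $\Delta$. This follows from the Bombieri--Pila theorem if the plane curve is defined over $\R$. Otherwise the plane curve has at most $D^2$ real points.

Suppose the conclusion fails for $\delta'=\delta/(2D')$. Then $X\setminus\{b\}$ is covered by at most $D'$ real lines missing $b$ and at most $\delta d/2+O_D(d^{2/3})$ further points. Each of these lines and points lies in a hyperplane missing $b$. The product of the equations of these hyperplanes has degree at most $j$ and vanishes on $X\setminus\{b\}$ but not at $b$. This is impossible for a $j$-circuit.
\end{proof}

\section{Interpolation at random lattice points}

A subset of $\Delta$ is \emph{$\pi$-random} if it contains each point independently with probability $\pi$.

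\begin{theorem}\label{thm:interp}
Let $0<p<1$ and $\eps>0$. Suppose that $r=r(d)$ is such that $\omega=N_r-pN$ satisfies $\omega\ge\eps d^{n-1}$ and $\omega/\sqrt N\to\infty$. Then with high probability a $p$-random subset of $\Delta$ is $r$-independent and $r$-closed.
\end{theorem}

The proof takes up this section. The conclusion persists when $r$ increases, so we may assume that $\omega=o(N)$. Then $r=\gamma d+o(d)$, where $\gamma=p^{1/n}$.

At $x=\gamma$ the main term in Lemma~\ref{lem:hilbert}(b) is strictly less than $1/p$. We can therefore fix $c>0$ with $3c<\min\{\gamma,1-\gamma\}$ such that, for large $d$,
\begin{equation}\label{eq:density}
(p+c)|X|\le(1-c)H_X(i)\quad\text{if }|i-\gamma d|\le3cd\text{ and }H_X(i)<N_i .
\end{equation}
Below, $E$ is a $\pi$-random set with $p\le\pi\le p+c$, and all estimates are uniform in $\pi$.

\subsection{Small circuits}

We first show that on a fixed hypersurface the random set is independent well below the threshold.

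\begin{lemma}\label{lem:rough}
Let $F\subseteq\Delta$ satisfy $H_F(t)<N_t$ for some $t\le(\gamma-3c)d$. Then $E\cap F$ is $\lfloor(\gamma-c)d\rfloor$-independent with probability at least $1-N(1-c)^{cd}$.
\end{lemma}

\begin{proof}
Put $Y_i=F\cap C_i(E\cap F)$. We claim that
\begin{equation}\label{eq:drop}
Y_i\subseteq\cl_i(E\cap Y_{i-1}).
\end{equation}
Let $a\in Y_i$. There is an $i$-circuit $X$ with $a\in X\subseteq(E\cap F)\cup\{a\}$, say with relation $u$. Given $b\in X\setminus\{a\}$, choose an affine function $\lambda$ with $\lambda(a)=0\ne\lambda(b)$. Then $\lambda u$ is orthogonal to $\cP_{i-1}$, supported on $E\cap F$, and non-zero at $b$. Hence $b\in E\cap Y_{i-1}$. Since $a\in\cl_i(X\setminus\{a\})$, this proves \eqref{eq:drop}.

The event $a\in Y_{i-1}$ is independent of the event $a\in E$, so $\E|E\cap Y_{i-1}|=\pi\E|Y_{i-1}|$. For $|i-\gamma d|\le3cd$ we have $H_{Y_i}(i)\le H_F(i)<N_i$. Now \eqref{eq:density} and \eqref{eq:drop} give
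\[
\pi\E|Y_i|\le(1-c)\E H_{Y_i}(i)\le(1-c)\pi\E|Y_{i-1}| .
\]
By iteration, $\E|Y_i|\le N(1-c)^{cd}$ for $i=\lfloor(\gamma-c)d\rfloor$. If $Y_i$ is empty, then $E\cap F$ is $i$-independent.
\end{proof}

We use the following consequence of Talagrand's convex distance inequality \cite[Theorem~4.1.1]{Tal}. Let $\mathcal A$ be a family of subsets of $\Delta$ with $\Pr(E\in\mathcal A)\ge\frac12$. Then with probability at most $2\exp(-\lambda^2/4)$ there is a non-empty set $X$ such that $E$ differs from each member of $\mathcal A$ at no fewer than $\lambda\sqrt{|X|}$ points of $X$.

\begin{proposition}\label{prop:small}
There is $\beta>0$ such that, with high probability, every $r$-circuit $X$ with $|X\setminus E|\le1$ has more than $\beta N$ points.
\end{proposition}

\begin{proof}
The constants in this proof do not depend on $\beta$. Fix $s$ with $r+2\le s\le\beta N$, and put $\sigma=s/N$. Let $t=\lceil A(s/d)^{1/(n-1)}\rceil$, where the constant $A$ is so large that $N_t>1+2nts/r$. We have
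\[
t=O(\sigma^{1/(n-1)}d),\qquad N_t=O(\sigma^{n/(n-1)}N).
\]
For small $\beta$ it follows that $t\le\min\{r/2,(\gamma-3c)d\}$. By Lemma~\ref{lem:circuit}, every $r$-circuit $X$ of size $s$ has $H_X(t)<N_t$. It therefore lies in a member of the family
\[
\mathcal F_s=\{\cl_t(Y):Y\subseteq\Delta,\ |Y|<N_t\},
\]
whose size satisfies
\[
\log|\mathcal F_s|\le N_t\log(\mathrm eN/N_t)=O\bigl(s\,\sigma^{1/(n-1)}\log(\mathrm e/\sigma)\bigr).
\]

Fix $F\in\mathcal F_s$ and put $i=\lfloor cr\rfloor$, so that $r-i\ge(\gamma-c)d$. Let $\mathcal A$ consist of the sets $E'$ for which $E'\cap F$ is $(r-i)$-independent. By Lemma~\ref{lem:rough}, $\Pr(E\in\mathcal A)\ge\frac12$. Suppose that $F$ contains an $r$-circuit $X$ of size $s$ with $|X\setminus E|\le1$. For every $E'\in\mathcal A$, Lemma~\ref{lem:circuit} gives
\[
|(X\cap E)\setminus E'|\ge s-1-H_X(r-i)\ge(s-1)N_i/N_r-1\ge c_1s,
\]
with a constant $c_1>0$. So such a circuit exists with probability at most $2\exp(-c_1^2s/4)$.

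Choose $\beta$ so small that $\log|\mathcal F_s|\le c_1^2s/8$ for all $s$ in our range. Summing over $F$ and $s$ bounds the probability of failure by $\sum_{s\ge r+2}2\exp(-c_1^2s/8)=o(1)$.
\end{proof}

\subsection{The size of the closure}

Put $\eta=\eps/(4d)$. For $\pi\le p+2\eta$ we have $\pi N\le N_r-\omega/2$. By Chebyshev's inequality, $|E|<N_r$ then holds with high probability.

A point $a$ is \emph{pivotal} for an increasing event if the event holds for $E\cup\{a\}$ and fails for $E\setminus\{a\}$. The probability of this is the covariance of the event with the event $a\in E$, divided by $\pi(1-\pi)$. The Margulis--Russo formula says that the expected number of pivotal points is the derivative of the probability of the event with respect to $\pi$.

\begin{proposition}\label{prop:closure}
There is $\pi\in[p+\eta,p+2\eta]$ for which $\E|C_r(E)|=o(N)$.
\end{proposition}

\begin{proof}
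Write $C=C_r(E)$ and $\Phi(\pi)=\E|C|$. Since $0\le\Phi\le N$, the mean value theorem provides $\pi\in[p+\eta,p+2\eta]$ with $\Phi'(\pi)\le N/\eta$. We work with this $\pi$. For $b\in\Delta$, let $\Gamma_b$ be the set of pivotal points for the increasing event $b\in C$. Note that $b\notin\Gamma_b$. We have
\begin{equation}\label{eq:pivotal}
\sum_b\E|\Gamma_b|\le\frac{4dN}\eps,\qquad \E|\Gamma_b\cap T|=O\bigl(\sqrt{|T|}\bigr)\quad\text{for every fixed }T\subseteq\Delta .
\end{equation}
The second estimate is the Cauchy--Schwarz inequality for the covariance with $|E\cap T|$.

Fix $0<\delta<1$, put $j=\lfloor\delta d\rfloor$, and let $B=\{b\in\Delta:b\in\cl_j(\Gamma_b)\}$. Take $\delta'$ from Lemma~\ref{lem:line} for $M=4/(\eps\delta)$. Let $T_b$ be the set of points of $\Delta$ on the lines through $b$ that contain at least $\delta'd$ points of $\Delta$. These lines have boundedly many directions, so $|T_b|=O_\delta(d)$. If $b\in B$, then $|\Gamma_b|>Md$ or $|\Gamma_b\cap T_b|\ge\delta'd$. By \eqref{eq:pivotal} and Markov's inequality,
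\begin{equation}\label{eq:bad}
\E|B|\le\delta N+o(N).
\end{equation}

Let $G=E\setminus(C\cup B)$ and $b\in G$. As $b\notin C$, some $\varphi\in\cP_r$ vanishes on $E\setminus\{b\}$ but not at $b$. As $b\notin B$, some $\psi\in\cP_j$ vanishes on $\Gamma_b$ but not at $b$. If $a\in C$ and $\varphi(a)\ne0$, then $a\notin E$ and $a\in\cl_r(E)\setminus\cl_r(E\setminus\{b\})$. The exchange property of the closure then shows that $a\in\Gamma_b$. Therefore $\varphi\psi\in\cP_{r+j}$ vanishes at every point of $E\cup C$ other than $b$, and does not vanish at $b$. Using these polynomials for all $b\in G$, and then $C\subseteq\cl_r(E)$, we get
\[
H_C(r)+|G|\le H_{E\cup C}(r+j)\le H_{E\cup C}(r)+N_{r+j}-N_r\le|E|+O(\delta N).
\]
Here and below the implied constant does not depend on $\delta$. It follows that
\[
H_C(r)\le|E\cap C|+|B|+O(\delta N).
\]

If $|E|<N_r$, then $H_C(r)<N_r$, and \eqref{eq:density} gives $\pi|C|\le(1-c)H_C(r)$. As before, $\E|E\cap C|=\pi\Phi(\pi)$. Taking expectations and using \eqref{eq:bad}, we obtain
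\[
\pi\Phi(\pi)\le(1-c)\pi\Phi(\pi)+O(\delta N)+o(N).
\]
Since $\delta$ was arbitrary, $\Phi(\pi)=o(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
Take $\pi$ from Proposition~\ref{prop:closure}. With high probability, $|C_r(E)|\le\beta N$ and the conclusion of Proposition~\ref{prop:small} holds. Every $r$-circuit inside $E$ lies in $C_r(E)$, so $E$ is then $r$-independent.

Keep each point of $E$ independently with probability $p/\pi\le1-\eta$. The resulting set $E'$ is $p$-random. Condition on a set $E$ with the properties above. Then $E'$ is $r$-independent. If $a\in\cl_r(E')\setminus E'$, then $a\notin E$, and the unique $r$-circuit in $E\cup\{a\}$ lies in $E'\cup\{a\}$. This circuit has more than $\beta N$ points. Hence $E'$ fails to be $r$-closed with probability at most $N(1-\eta)^{\beta N-1}=o(1)$.
\end{proof}

\section{The relative multiplicity}

In this section $f$ is $q$-random, $p=1-q$ and $\gamma=p^{1/n}$. We have $N_m=\frac1{n!}(m+\frac{n+1}2)^n+O(m^{n-2})$. So for every integer $k=\theta+x$ with $x=o(d)$,
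\begin{equation}\label{eq:theta}
pN-N_{d-k}=\Bigl(\frac{\gamma^{n-1}}{(n-1)!}+o(1)\Bigr)x\,d^{n-1}+O(d^{n-2}).
\end{equation}

\subsection{The lower bound}

\begin{lemma}\label{lem:shatter}
Let $E$ be $p$-random. For every $r$,
\[
\Pr(\tdeg(f)\le r)\ge\Pr(E\text{ is $r$-independent and $r$-closed}).
\]
\end{lemma}

\begin{proof}
A set $\mathcal T\subseteq\{\pm1\}^Y$ \emph{strongly shatters} $S\subseteq Y$ if some assignment on $Y\setminus S$ has all its extensions in $\mathcal T$. The number of strongly shattered sets is at most $|\mathcal T|$, by a theorem of Bollob\'as and Radcliffe \cite{BR} (see also \cite{KM}).

Condition on the zero set $Z$ of $f$, and put $Y=\Delta\setminus Z$. Let $\mathcal T\subseteq\{\pm1\}^Y$ be the set of patterns with zero set $Z$ and threshold degree at most $r$. Suppose that $S\subseteq Y$ and that $Z\cup S$ is $r$-independent and $r$-closed. By closedness, some $\varphi\in\cP_r$ has zero set exactly $Z\cup S$ in $\Delta$. By independence, some $\psi\in\cP_r$ vanishes on $Z$ and has any prescribed signs on $S$. Adding small positive multiples of such $\psi$ to $\varphi$ shows that $\mathcal T$ strongly shatters $S$.

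Hence $2^{-|Y|}|\mathcal T|$ is at least the probability that $Z\cup S$ is $r$-independent and $r$-closed, for a uniformly random $S\subseteq Y$. Now average over $Z$. The set $Z\cup S$ is $p$-random, because $(1-2q)+q=p$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $k=\lfloor\theta-\eps\rfloor$ if $n\ge3$, and $k=\lceil\theta-\xi(d)\rceil$ with $\xi(d)\to\infty$ and $\xi(d)=o(d)$ if $n=2$. With high probability, $f$ is the sign pattern of a real multiple of $(x_0+\dots+x_n)^k$. In particular, $\mult^\sgn_l(f)\ge k$.
\end{theorem}

\begin{proof}
By \eqref{eq:theta}, the number $r=d-k$ satisfies the hypotheses of Theorem~\ref{thm:interp}. By Lemma~\ref{lem:shatter}, $\tdeg(f)\le r$ with high probability. Now apply Lemma~\ref{lem:tdeg}.
\end{proof}

\subsection{The upper bound}

We must count the patterns that occur for \emph{any} choice of $k$ linear factors. We use Warren's bound, in the form that allows zeros \cite{War,PR}: for an absolute constant $A$, any $m\ge1$ real polynomials of degree at most $D\ge1$ in $v\ge1$ variables take at most $(AmD)^v$ sign vectors. It is too wasteful to apply this to the coefficients of the cofactor. We eliminate them first by recording the nearest point of a polyhedron, a device known from the theory of hyperplane arrangements (see \cite{LP}).

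\begin{proposition}\label{prop:count}
There is $K=K(n)$ such that the following holds. Let $1\le k\le d$ and $t>0$ satisfy $N_{d-k}\le pN-2t$. Then $f$ is the sign pattern of a real form with at least $k$ real linear factors with probability at most
\[
d^{Kd}\bigl(\exp(-2t^2/N)+(1-2q)^t\bigr).
\]
\end{proposition}

\begin{proof}
Put $M=N_{d-k}$. Let $y\in\R^{k(n+1)}$ list the coefficients of $k$ linear forms, and $h\in\R^M$ those of a form of degree $d-k$. The coefficient of $x^a$ in the product of these forms is $\langle v_a(y),h\rangle$, where the entries of $v_a$ are integer polynomials of degree at most $k$. Let $\mathcal R$ be the finite set of sign patterns of such products. For each $g\in\mathcal R$, fix a parameter $y_g$ at which $g$ occurs. Choose real numbers $(z_a)_{a\in\Delta}$ that are linearly independent over the field generated by the coordinates of all the $y_g$. Fix a total order on $\Delta$.

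\emph{Encoding.} Let $g\in\mathcal R$, write $v_a=v_a(y_g)$, and let $Z$ be the zero set of $g$. Let $A_0\subseteq Z$ index the basis of $(v_a)_{a\in Z}$ chosen greedily in the fixed order. Since $g$ occurs at $y_g$, a vector $v_a$ is in the span of this basis only if $a\in Z$. The polyhedron
\[
\{h:\langle v_a,h\rangle=0\text{ for }a\in Z,\quad g_a(\langle v_a,h\rangle-z_a)\ge0\text{ for }a\notin Z\}
\]
contains all large multiples of a vector realizing $g$. Let $h^*$ be its point of least norm, and put $B_0=\{a\notin Z:\langle v_a,h^*\rangle=z_a\}$.

The vectors $v_a$ with $a\in A_0\cup B_0$ are linearly independent. Indeed, a relation among them could be chosen over the field above and would involve $B_0$. Pairing it with $h^*$ would give a relation among the $z_a$. In particular,
\[
|A_0|+|B_0|\le M .
\]
The Karush--Kuhn--Tucker conditions give $h^*=\sum_{a\in A_0\cup B_0}\mu_av_a$, with $g_a\mu_a\ge0$ for $a\in B_0$. If $G$ is the Gram matrix of these vectors, then $\mu=G^{-1}\tilde z$, where $\tilde z$ is $0$ on $A_0$ and $z$ on $B_0$. For $a\in B_0$, the coefficient of $z_a$ in $\mu_a$ is $(G^{-1})_{aa}>0$, so $\mu_a\ne0$. Thus
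\begin{equation}\label{eq:decode}
g_a=\sgn\,\mu_a\quad(a\in B_0),\qquad
g_a=\sgn(\langle v_a,h^*\rangle-z_a)\quad(a\notin Z\cup B_0).
\end{equation}
Call a pair $(A,B)$ of disjoint subsets of $\Delta$ a \emph{code} of $g$ if $A_0\subseteq A\subseteq Z$ and $B\setminus Z=B_0$.

\emph{Decoding.} We claim that a given pair $(A,B)$ is a code of at most $d^{Kd}$ patterns. If it is a code of $g$, then $A_0$ is the greedy basis of $A$, and $Z$ consists of the $a$ for which $v_a$ is in the span of $(v_b)_{b\in A}$. So $A_0$, $Z$ and $B_0$ are determined by the ranks at $y_g$ of the initial segments of $A$ and of the sets $A\cup\{a\}$. A rank is determined by which of the sums of squares of $j\times j$ minors vanish, for $1\le j\le N$. This involves $O(N^2)$ polynomials in $y$ of degree $O(Nd)$, which depend only on $A$.

Once $A_0$, $Z$ and $B_0$ are known, multiply the expressions in \eqref{eq:decode} by $\det G>0$. By Cramer's rule, $g$ is then given by the signs at $y_g$ of at most $N$ known polynomials of degree $O(Nd)$. There are $O(d)$ variables, so two applications of Warren's bound prove the claim.

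\emph{Summation.} Put each point of $\Delta$ independently into $A$, into $B$, or into neither, with probabilities $1-2q$, $q$, $q$. Being a code of $g$ places no condition on the points of $Z\setminus A_0$, and has probability $(1-2q)^{|A_0|}q^{N-|Z|}$. With the convention $0^0=1$, it follows that
\[
\Pr(f=g)=(1-2q)^{|Z\setminus A_0|}\Pr\bigl((A,B)\text{ is a code of }g\bigr).
\]
Every code of $g$ satisfies $|A\cup B|\le M+|Z\setminus A_0|$. Summing over $g$ and using the claim, we obtain
\[
\Pr(f\in\mathcal R)\le d^{Kd}\,\E\bigl[(1-2q)^{\max\{|A\cup B|-M,\,0\}}\bigr].
\]
The set $A\cup B$ is $p$-random. By Hoeffding's inequality, $|A\cup B|-M\ge t$ except with probability at most $\exp(-2t^2/N)$.
\end{proof}

\begin{theorem}\label{thm:upper}
With high probability, every real form with sign pattern $f$ has at most
\[
\theta+O\bigl(d^{(3-n)/2}\sqrt{\log d}+d^{-1}\bigr)
\]
real linear factors, counted with multiplicity.
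\end{theorem}

\begin{proof}
Take $t=\sqrt{KNd\log d}$. Since $n\ge2$, we have $t/(d\log d)\to\infty$, so the bound in Proposition~\ref{prop:count} tends to $0$. By \eqref{eq:theta}, the proposition applies to $k=\lceil\theta+K'(td^{1-n}+d^{-1})\rceil$ if $K'$ is a large constant. So with high probability there are at most $k-1$ real linear factors.
\end{proof}

For $n\ge4$ the error term tends to $0$. This completes the proof of Theorem~\ref{A}.

\section{The other multiplicities}

From now on $f$ is a uniformly random dense pattern. We will divide $f$ by $l$ over $\S$ in such a way that the quotient is again uniformly random off the edges. The division can then be repeated until some edge has no two equal consecutive signs left.

\subsection{A matching}

Let $\Sigma_m\subseteq\Delta_m$ be the set of points with at most two non-zero coordinates, that is, the union of the edges. Put $\Delta_m^\circ=\Delta_m\setminus\Sigma_m$. A lower neighbor of $a$ is \emph{inner} if it has the same support as $a$. Distances are taken in the maximum norm, and $L=\lceil(n+3)\log_2m\rceil$.

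\begin{lemma}\label{lem:matching}
For large $m$ there are a set $W_0\subseteq\Delta_m^\circ$, whose points have pairwise distance at least $2L+2$, and a bijection $\mu\colon\Delta^\circ_m\setminus W_0\to\Delta^\circ_{m-1}$ that sends each point to an inner lower neighbor.
\end{lemma}

\begin{proof}
Put $Q=2L+2$, choose a prime $P$ between $Q^{n+1}$ and $2Q^{n+1}$, and let
\[
W=\Bigl\{a\in\Delta_m:\sum_{i=0}^nQ^ia_i\equiv0\pmod P\Bigr\}.
\]
For a non-zero integer vector $z$ of norm less than $Q$, we have $0<|\sum Q^iz_i|<P$. So the points of $W$ have pairwise distance at least $Q$. Also, $W$ meets any $P$ consecutive points of $\Delta_m$ in a direction $e_i-e_j$.

It suffices to match $\Delta_m^\circ\setminus W$ injectively to inner lower neighbors. Indeed, augmenting paths enlarge such a matching to a maximum one without unmatching any point. A maximum matching covers $\Delta^\circ_{m-1}$, since raising the first non-zero coordinate gives a matching that does.

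We verify Hall's condition for each support $S$ with $|S|\ge3$. Subtract $\sum_{i\in S}e_i$ from all points. We are then in a full simplex with $n'+1=|S|$ coordinates and degree $m'=m-|S|$. Suppose that a set $X$ avoids the translate of $W$, and that its set $Y$ of lower neighbors has $|Y|<|X|$. Counting the pairs $(a,a-e_i)$ with $a\in X$ with weight $a_i$ gives
\[
m'|X|=(m'+n')|Y|-U,\qquad\text{where }U=\sum_{b\in Y}\ \sum_{i:\,b+e_i\notin X}(b_i+1).
\]
Hence $m'+U\le n|Y|$, and in particular $|Y|\ge m'/n$.

At most $(n+1)P^n$ points have fewer than two coordinates of size at least $P$. Since $P$ is bounded by a power of $\log m$, at least half of the points $b\in Y$ have a largest coordinate $b_i$ and another coordinate $b_j\ge P$. For such $b$, put $b^t=b+t(e_i-e_j)$ and take the least $t\ge0$ with $b^t+e_i\notin X$. Then $t<P$, because $X$ avoids $W$. Also $b^t\in Y$, because either $t=0$ or $b^t$ is a lower neighbor of $b^{t-1}+e_i\in X$. The pair $(b^t,i)$ contributes at least $m'/(n+1)$ to $U$, and it arises from at most $nP$ points $b$. So $U\ge m'|Y|/(2n(n+1)P)>n|Y|$ for large $m$, a contradiction.
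\end{proof}

\subsection{The hyperfield and boundary multiplicities}

\begin{proposition}\label{prop:step}
Let $m$ be large, let $g'\colon\Sigma_{m-1}\to\{\pm1\}$ be fixed, and let $g\colon\Delta_m^\circ\to\{\pm1\}$ be uniformly random. Then $g'$ can be extended to $\Delta_{m-1}$, as a function of $g$, so that:
\begin{enumerate}
\item[(a)] the restriction of $g'$ to $\Delta^\circ_{m-1}$ is a uniformly random map to $\{\pm1\}$;
\item[(b)] with probability at least $1-m^{-2}$, every $a\in\Delta^\circ_m$ has a lower neighbor $b$ with $g'_b=g_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $W_0$ and $\mu$ from Lemma~\ref{lem:matching}. Draw an arc $a\to a'$ between distinct points of $\Delta_m^\circ$ if $\mu(a')$ is defined and is an inner lower neighbor of $a$. The ends of an arc are at distance $1$.

Let $w\in W_0$, and let $R$ be the set of points reachable from $w$. The inner lower neighbors of points of $R$ all lie in $\mu(R\setminus\{w\})$, so there are fewer than $|R|$ of them. Choose $i$ with $w_i\ge m/(n+1)$. Some $a\in R$ has $a_i=1$, since otherwise $a\mapsto a-e_i$ would produce $|R|$ inner lower neighbors. A shortest directed path from $w$ to this point has more than $L$ arcs. Let $w=a^0,a^1,\dots,a^L$ be its beginning, and put $b^t=\mu(a^t)$ for $t\ge1$. Then $b^t$ is a lower neighbor of both $a^{t-1}$ and $a^t$. The paths belonging to different $w$ are at distance at least $2$.

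For $1\le t<L$, the point $a^t$ has a lower neighbor $c^t$ other than $b^t$ and $b^{t+1}$, because its support has at least three elements. By the distance condition, $c^t$ is not the image under $\mu$ of a point of another path. As the path is shortest, $c^t$ is not equal to $b^s$ for any $s>t+1$.

We now define $g'$. First put $g'_{\mu(a)}=g_a$ for all $a$ lying on no path. Then treat the paths one after another, as follows. For $t=1,2,\dots,L$ put $g'_{b^t}=g_{a^{t-1}}$, and stop as soon as $t<L$ and $g'_{b^t}\ne g'_{c^t}$. By the previous paragraph, $g'_{c^t}$ is already defined when it is needed. After stopping at $t$, put $g'_{b^s}=g_{a^s}$ for $s>t$.

The values of $g'$ are assigned in a fixed order. Each is a value of $g$ that has not been read before, at a point selected using only values already read. This proves (a).

If the procedure stops at $t$, then $a^t$ has lower neighbors of both signs. Every other point of the path has passed its sign to a lower neighbor, as has every point on no path. On a given path the procedure fails to stop with probability $2^{1-L}$. As $N_m2^{1-L}\le m^{-2}$, this proves (b).
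\end{proof}

\begin{theorem}\label{thm:edge}
With high probability,
\[
\mult^\S_l(f)=\bmult^\S_l(f)=\emult_l(f)=\tfrac d2+O(\sqrt{d\log d}).
\]
\end{theorem}

\begin{proof}
Setting a variable to zero cannot decrease the hyperfield multiplicity \cite[Section~3.2]{GG}. On an edge, this multiplicity is the number of pairs of equal consecutive signs, by \cite[Theorem~C]{BL} with $x$ replaced by $-x$. Hence
\[
\mult^\S_l(f)\le\bmult^\S_l(f)\le\emult_l(f).
\]
On each edge the number of such pairs is binomial with parameters $d$ and $\frac12$. This gives the estimate for $\emult_l(f)$.

Condition on the restriction of $f$ to $\Sigma_d$, put $k=\emult_l(f)$, and assume $k\le2d/3$. Given signs on $\Sigma_m$ with $m>d-k$, define signs on $\Sigma_{m-1}$ by deleting, on each edge, one of two equal consecutive signs. This lowers the number of such pairs on each edge by one, so it can be done $k$ times. It preserves the end signs, so the edges agree at the vertices. Moreover, every point of $\Sigma_m$ has a lower neighbor of the same sign.

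Now apply Proposition~\ref{prop:step} for $m=d,d-1,\dots,d-k+1$, starting with $f$ and using these signs on the edges. By (a), the output of each step is a valid input for the next. By (b), except with probability at most $\sum_{m>d/3}m^{-2}=o(1)$, we obtain dense patterns $f=g_0,g_1,\dots,g_k$ with $g_{i-1}\in l\cdot g_i$. Thus $\mult^\S_l(f)\ge k$.
\end{proof}

\subsection{The perturbation multiplicity}

Finally we show that, at least for $n\ge5$, the factorizations of Theorem~\ref{thm:lower} are out of reach of the lower bound in \eqref{eq:chain}.

\begin{proposition}\label{prop:pert}
With high probability, $\pmult^\S_l(f)\le(\kappa_n+o(1))d$, where $\kappa_n=\bigl((n+1)^{n-1}2^{1-2^n}\bigr)^{1/n}$. For $n\ge5$ we have $\kappa_n<1-2^{-1/n}$.
\end{proposition}

\begin{proof}
By a \emph{box} we mean the set of $2^n$ vertices of a parallelepiped in $\Delta$ whose edge vectors $e_i-e_j$ form a spanning tree on $\{0,\dots,n\}$. By Cayley's formula there are $((n+1)^{n-1}+o(1))N$ boxes, and each meets boundedly many others. By Chebyshev's inequality, with high probability $f$ is constant on only $(\kappa_n^n+o(1))N$ of them.

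Let $k=\pmult^\S_l(f)$. Take a lift $\tilde f$ as in the definition, with linear factors $\tilde l_1,\dots,\tilde l_k$ and cofactor $\tilde h$. By \cite[Section~3.4]{GG}, the tropical polynomial function of $\tilde f$ is the sum of those of its factors, and the signs of the minimizing monomials multiply. Every $a\in\Delta$ gives a vertex of the extended Newton polytope of $\tilde f$. This vertex has a unique Minkowski decomposition, with exponents $a=b+e_{i_1}+\dots+e_{i_k}$. The sign $f_a$ is that of $\tilde h$ at $b$.

Let $J$ be an $n$-element subset of $\{1,\dots,k\}$. There is a point at which each $\tilde l_s$ with $s\in J$ has a pair of minimizing monomials, these pairs forming a spanning tree. For generic valuations this holds because the mixed volume of $n$ simplices is positive, and the general case follows by taking a limit. At this point, fix one minimizing monomial of each remaining factor and of $\tilde h$. The $2^n$ choices from the pairs give a box, together with the unique decompositions of its points. So $f$ is constant on this box. The box also determines $J$, as the set of $s$ for which $i_s$ varies on it.

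Hence $\binom kn\le(\kappa_n^n+o(1))N$, which is the first claim. For $n\ge5$ we have $\kappa_n\le(n+1)2^{(1-2^n)/n}<\frac1{2n}\le1-2^{-1/n}$.
\end{proof}

\end{document}
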